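# Reflexivity and the distance formula for higher rank graph algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the $H^\infty$ algebra of every higher rank graph is reflexive, which removes the hypothesis in the theorem of Kribs and Power. It is hyper-reflexive whenever the graph has finitely many vertices or has no sources. In the second case the distance constant is less than 6 in every rank. Some hypothesis is necessary: we construct a directed tree whose algebra is not hyper-reflexive. This answers a problem of Kribs and Power in the negative.

## 1. Introduction

A *$k$-graph* is a countable category $\Lambda$ with a functor $d:\Lambda\to\mathbb N^k$ such that, whenever $d(\lambda)=m+m'$, there is a unique factorization $\lambda=\mu\nu$ with $d(\mu)=m$ and $d(\nu)=m'$. Here $0\in\mathbb N$, and $\mu\nu$ is defined when $s(\mu)=r(\nu)$. The vertex set is $\Lambda^0$. An edge of *colour* $a$ is a path of degree $e_a$, and the *length* of a path is the sum of the coordinates of its degree. The 1-graphs are the path categories of directed graphs. We never assume row-finiteness.

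Let $\mathcal H=\ell^2(\Lambda)$, with basis $(\delta_\mu)$. Put $L_\lambda\delta_\mu=\delta_{\lambda\mu}$ and $R_\lambda\delta_\mu=\delta_{\mu\lambda}$, where undefined products give $0$. The algebra $\mathfrak L=\mathfrak L_\Lambda$ is the weak operator closed span of the $L_\lambda$. For $X\in B(\mathcal H)$ set

$$
\beta(X)=\sup_{P\in\operatorname{Lat}\mathfrak L}\|P^\perp XP\|
=\sup\{|\langle Xx,y\rangle|:\ \|x\|,\|y\|\le1,\ y\perp\mathfrak Lx\}.
$$

The algebra is *reflexive* if $\beta(X)=0$ implies $X\in\mathfrak L$. Let $\kappa(\Lambda)\le\infty$ be the least constant with $\operatorname{dist}(X,\mathfrak L)\le\kappa(\Lambda)\beta(X)$ for all $X$. The algebra is *hyper-reflexive* if $\kappa(\Lambda)<\infty$.

### Previous results

- Kribs and Power [9, Theorem 5.4] proved that $\mathfrak L_\Lambda$ is reflexive if $\Lambda$ has no "multiplicity one relational radiating vertex". This is still the form of the theorem in the survey [3, Theorem 4.16]. In rank one no hypothesis is needed [7].
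- Bercovici [2] obtained distance constant at most 3 whenever the commutant contains two isometries with orthogonal ranges. This covers $k$-graphs whose transpose has the double pure cycle property [9], and 1-graphs whose transpose has the uniform aperiodic path property [8].
- Davidson [4] proved that $H^\infty(\mathbb T)$, acting on $H^2(\mathbb T)$, has constant at most 19. (I recall a refinement to about 13 by Kliś and Ptak, but have not verified that figure.)
- Jaëck and Power [6] proved hyper-reflexivity for finite 1-graphs.

Kribs and Power asked whether $\mathfrak L_G$ is hyper-reflexive for every directed graph $G$ [8, Problem 2.8]. I know of no earlier solution.

### New results

**Theorem A.** *The algebra $\mathfrak L_\Lambda$ is reflexive for every $k$-graph $\Lambda$.*

Define the *source depth* of $\Lambda$ to be the least $n\in\mathbb N$, if there is one, with the following property. For each colour $a$, every vertex that is the range of a path of degree $ne_a$ is the range of paths of degree $Ne_a$ for all $N$.

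The source depth is $0$ exactly when $\Lambda$ has *no sources*, meaning that every vertex receives an edge of every colour. If $\Lambda^0$ is finite, the source depth is at most $|\Lambda^0|$, because a monochromatic path of that length contains a cycle.

**Theorem B.** *Let $\Lambda$ be a $k$-graph.*

1. *If $\Lambda$ has finite source depth $n$, then $\kappa(\Lambda)\le14(n+1)^{k/2}$. In particular, $\mathfrak L_\Lambda$ is hyper-reflexive whenever $\Lambda^0$ is finite.*
2. *If $\Lambda$ has no sources, then $\kappa(\Lambda)\le3+2\sqrt2$.*
3. *For every $k\ge1$, the algebra $H^\infty(\mathbb T^k)$ on $H^2(\mathbb T^k)$ has distance constant at most $2+\sqrt2$.*

**Theorem C.** *There is a countable directed tree $G$, in which each vertex emits one edge and receives at most two, such that $\mathfrak L_G$ is not hyper-reflexive. There are finite directed trees $G_m$ with $\kappa(G_m)\ge m^{1/4}/3$.*

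Thus the Jaëck–Power theorem extends to all ranks and to infinitely many edges, but it admits no uniform constant, even in rank one. Hyper-reflexivity of $H^\infty(\mathbb T^k)$ for $k\ge2$ is listed as unresolved in [9]. That special case may also be accessible by the factorization methods of [2], and I claim no priority for its qualitative form. The constants above are not claimed to be optimal.

Sections 2 and 3 adapt several known ideas: Sarason's use of eigenvectors of the backward shift [11], Banach limit averaging onto Toeplitz operators [1, 4], and the separation of rank one functionals as in [2]. Lemma 4.1 is motivated by quantum expanders, but is proved directly.

Besides standard operator theory, we use two published results.

- **Commutant theorem** [9, Proposition 2.3]. $\mathfrak L=\{R_\lambda:\lambda\in\Lambda\}'$.
- **Matrix Fejér–Riesz theorem** [10]. A matrix trigonometric polynomial that is positive definite everywhere on $\mathbb T$ equals $\Theta^*\Theta$ there, for some matrix polynomial $\Theta$ that is invertible on the closed disc.

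Inner products are linear in the first variable, and $yx^*$ denotes the operator $w\mapsto\langle w,x\rangle y$. We write $\|\cdot\|_p$ for the Schatten (quasi-)norms. Hölder's inequality $\|ST\|_r\le\|S\|_p\|T\|_q$ holds for all positive exponents with $1/r=1/p+1/q$.

## 2. Commutator estimates and reflexivity

Put $\gamma=1+\sqrt2$. The spaces $\mathcal H_v=R_v\mathcal H$, $v\in\Lambda^0$, are mutually orthogonal and reduce $\mathfrak L$. The operator $R_\lambda$ maps $\mathcal H_{r(\lambda)}$ isometrically into $\mathcal H_{s(\lambda)}$ and vanishes on the other summands. Call an operator *diagonal* if it commutes with every $R_v$.

**Lemma 2.1.** *Let $P_i\in\operatorname{Lat}\mathfrak L$ be mutually orthogonal projections with sum $P$. Then $\|PXP-\sum_iP_iXP_i\|\le2\beta(X)$. Moreover, the diagonal operator $X_0=\sum_vR_vXR_v$ satisfies*

$$\|X-X_0\|\le2\beta(X),\qquad \beta(X_0)\le\beta(X).$$

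*Proof.* Let $Q$ be the sum of a random subfamily that contains each $P_i$ independently with probability $1/2$. Both $Q$ and $P-Q$ are invariant, so $(P-Q)XQ+QX(P-Q)$ has norm at most $\beta(X)$. Its expectation is $\frac12(PXP-\sum_i P_iXP_i)$. This gives the first two estimates.

Finally, $X_0$ is the average of $UXU$ over the unitaries $U=\sum_v\pm R_v$. These commute with $\mathfrak L$, so $\beta(UXU)=\beta(X)$. ∎

**Lemma 2.2.** *Let $x,y\in\mathcal H_{r(\lambda)}$. If $R_\lambda^*y=0$, then*

$$|\langle XR_\lambda x,R_\lambda y\rangle-\langle Xx,y\rangle|\le\gamma\beta(X)\|x\|\|y\|.$$

*Without that assumption, the inequality holds with $2\gamma$ in place of $\gamma$.*

*Proof.* We may assume that $\lambda$ is not a vertex. Write $R=R_\lambda$ and suppose that $R^*y=0$. For $|z|=t<1$ put

$$x_z=Rx-zx,\qquad y_z=\sum_{j\ge0}\bar z^{\,j}R^jy.$$

If $s(\lambda)=r(\lambda)$, then $R^*y_z-\bar zy_z=0$. Otherwise $R^2=0$, and $R^*y_z-\bar zy_z=-\bar z^2Ry$ is orthogonal to $\mathcal H_{r(\lambda)}$. In both cases

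$$\langle Ax_z,y_z\rangle=\langle Ax,R^*y_z-\bar zy_z\rangle=0\qquad(A\in\mathfrak L).$$

Hence $|\langle Xx_z,y_z\rangle|\le\beta(X)\|x_z\|\|y_z\|$.

The vectors $R^jy$ are orthogonal, so $\|y_z\|^2\le\|y\|^2/(1-t^2)$. The mean of $\|x_z\|^2$ over $|z|=t$ is $(1+t^2)\|x\|^2$. The difference to be estimated is the coefficient of $z$ in the power series $\langle Xx_z,y_z\rangle$. Its modulus is therefore at most

$$\frac1t\sqrt{\frac{1+t^2}{1-t^2}}\ \beta(X)\|x\|\|y\|.$$

Taking $t^2=\sqrt2-1$ gives the constant $\gamma$.

If $s(\lambda)\ne r(\lambda)$, then $R^*y=0$ automatically. If $s(\lambda)=r(\lambda)$, we may assume by continuity that $y$ is finitely supported. For large $N$ the first assertion applies to both $(\lambda^N,x,y)$ and $(\lambda^{N-1},Rx,Ry)$. The triangle inequality gives the second assertion. ∎

**Lemma 2.3.** *For $m\in\mathbb N^k$ let $Q_m=\sum_{d(\lambda)=m}R_\lambda R_\lambda^*$. Then*

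$$\Big\|XQ_m-\sum_{d(\lambda)=m}R_\lambda XR_\lambda^*\Big\|\le(3+2\gamma)\beta(X).$$

*Proof.* The projections $P_\lambda=R_\lambda R_\lambda^*$ with $d(\lambda)=m$ are invariant. They are mutually orthogonal by unique factorization. Thus $\|XQ_m-Q_mXQ_m\|\le\beta(X)$, and Lemma 2.1 gives $\|Q_mXQ_m-\sum P_\lambda XP_\lambda\|\le2\beta(X)$. The operators $P_\lambda XP_\lambda-R_\lambda XR_\lambda^*$ act on the orthogonal spaces $P_\lambda\mathcal H$, and each has norm at most $2\gamma\beta(X)$ by Lemma 2.2. ∎

**Proof of Theorem A.** Suppose that $\beta(X)=0$. Then $X$ is diagonal by Lemma 2.1, and the operator in Lemma 2.3 is zero. Take $m=d(\lambda)$ and multiply that operator on the right by $R_\lambda$. This gives $XR_\lambda=R_\lambda XR_{r(\lambda)}=R_\lambda X$. By the commutant theorem, $X\in\mathfrak L$. ∎

## 3. The distance formula

### 3.1. Families of pairs

A *family* is a finite list $\mathcal F$ of pairs $(x_i,y_i)$, where $x_i$ and $y_i$ lie in a common space $\mathcal H_{v_i}$. We say that this pair is *at* $v_i$. Put

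$$\phi_{\mathcal F}(Y)=\sum_i\langle Yx_i,y_i\rangle,\qquad \|\mathcal F\|=\sum_i\|x_i\|\|y_i\|.$$

We call $\|\mathcal F\|$ the *cost*. The family is *null* if $\phi_{\mathcal F}$ vanishes on $\mathfrak L$. It is *separated* if $y_j\perp\mathfrak Lx_i$ whenever $i\ne j$. Pairs at different vertices automatically satisfy this orthogonality. The family is *finitely supported* if all its vectors are.

**Lemma 3.1.**

(a) *If $X$ is diagonal, then $\operatorname{dist}(X,\mathfrak L)$ is the supremum of $|\phi_{\mathcal F}(X)|$ over finitely supported null families of cost at most 1.*

(b) *If $\mathcal F$ is null and separated, then $|\phi_{\mathcal F}(X)|\le\beta(X)\|\mathcal F\|$.*

*Proof.* (a) The diagonal operators form the dual of the $\ell^1$-sum of the trace classes of the spaces $\mathcal H_v$. Among them, $\mathfrak L$ is the common kernel of the functionals

$$Y\mapsto\langle(YR_\lambda-R_\lambda Y)\delta_\mu,\delta_\nu\rangle.$$

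By the Hahn–Banach theorem, their span is norm dense in the preannihilator of $\mathfrak L$. A member of this span involves only finitely many matrix entries. Singular value decomposition of its blocks writes it as $\phi_{\mathcal F}$, where $\mathcal F$ is finitely supported and has cost equal to the norm of the functional. Duality now gives (a).

(b) Discard pairs containing a zero vector, and rescale so that $\|x_i\|=\|y_i\|$. For independent random signs put $x=\sum\varepsilon_ix_i$ and $y=\sum\varepsilon_iy_i$. Then $y\perp\mathfrak Lx$, $\mathbb E\langle Xx,y\rangle=\phi_{\mathcal F}(X)$, and $\mathbb E\|x\|^2=\mathbb E\|y\|^2=\|\mathcal F\|$. Apply Cauchy–Schwarz. ∎

Our task is therefore to convert null families into separated ones. For the rest of this section, $\Lambda$ has finite source depth $n$.

For a set $I$ of colours, let $\mathbb N^I$ be the set of degrees supported on $I$. Call a vertex *$I$-deep* if it is the range of a path of every degree in $\mathbb N^I$.

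**Lemma 3.2.**

(a) *If $d(\lambda)_a\ge n$ for all $a\in I$, then $r(\lambda)$ is $I$-deep.*

(b) *If $v$ is $I$-deep and $m\in\mathbb N^I$, then some path of degree $m$ has range $v$ and an $I$-deep source.*

*Proof.* (a) For $a\in I$, factor $\lambda=\mu\nu$ with $d(\nu)=ne_a$. We can replace $\nu$ by an arbitrarily long path of colour $a$ with the same range. Do this for each $a\in I$ in turn, and then take left factors.

(b) Take a path with range $v$ and degree $m+n\sum_{a\in I}e_a$. Factor it as $\mu\nu$ with $d(\mu)=m$, and apply (a) to $\nu$. ∎

### 3.2. Separation using one colour

Fix a colour $a$, and let $\Sigma$ be the set of $\{a\}$-deep vertices. For each $v\in\Sigma$, use Lemma 3.2(b) to choose an edge $f_v$ of colour $a$ with range $v$ and source $\sigma(v)\in\Sigma$. For $x\in\mathcal H_v$ write $Vx=R_{f_v}x\in\mathcal H_{\sigma(v)}$. On each individual space $\mathcal H_v$, the map $V$ is an isometry that intertwines the actions of $\mathfrak L$.

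For a family $\mathcal F$ at vertices of $\Sigma$, let $V^N\mathcal F$ be the family obtained by applying $V^N$ to all its vectors. Fix a Banach limit and put

$$\psi_{\mathcal F}(Y)=\operatorname{LIM}_N\phi_{V^N\mathcal F}(Y)\qquad(Y\in B(\mathcal H)).$$

On $\mathfrak L$ we have $\psi_{\mathcal F}=\phi_{V^N\mathcal F}=\phi_{\mathcal F}$. Applying a power of $V$ to any one pair changes neither $\psi_{\mathcal F}$ nor the cost.

**Lemma 3.3.** *Let $\mathcal F=((x_i,y_i))_{i=1}^t$ be a finitely supported family at vertices of $\Sigma$. Suppose that each $x_i$ is supported on paths with degree in $\mathbb Ne_a$. For every $\varepsilon>0$ there is a family $\mathcal G$ at vertices of $\Sigma$ such that:*

1. *$\psi_{\mathcal G}=\psi_{\mathcal F}$ and $\|\mathcal G\|\le\sqrt2\|\mathcal F\|+\varepsilon$;*
2. *$V^N\mathcal G$ is separated for every $N\ge0$;*
3. *all degree coordinates other than $a$ are bounded on the supports of the vectors of $\mathcal G$.*

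*Proof.* Call two vertices equivalent if their forward $\sigma$-orbits meet. Pairs from different classes always remain at different vertices, so we may treat each class separately. After applying powers of $V$, we may then assume that all pairs are at one vertex $u$.

If the vertices $\sigma^j(u)$ are all distinct, take $\mathcal G=((V^ix_i,V^iy_i))_i$.

Otherwise we may assume that $u$ is periodic, with least period $p$. Let $\pi=f_uf_{\sigma(u)}\cdots f_{\sigma^{p-1}(u)}$. On $\mathcal H_u$, the operator $S=R_\pi=V^p$ is a unilateral shift. Identify $\mathcal H_u$ with $H^2(W)$, where $W=\ker S^*$, so that $S$ is multiplication by $z$. The space $W$ is spanned by basis vectors, and finitely supported vectors become polynomials.

Let $w_0,\dots,w_{p-1}\in W$ be the basis vectors given by the right factors of $\pi$ of lengths $0,\dots,p-1$. Let $W_0$ be their span. Then $H^2(W_0)$ is spanned by the $\delta_\mu$ for which $\mu$ is a right factor of a power of $\pi$. Write $x_i=x_i^0+x_i^1$, with $x_i^0\in H^2(W_0)$ and $x_i^1\perp H^2(W_0)$.

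*Step 1: replacing the pairs $(x_i^0,y_i)$ by $p$ pairs.* For each $Y$, the form $\operatorname{LIM}_N\langle YV^Nx,V^Ny\rangle$ on $H^2(W)$ is bounded and $S$-invariant. It is therefore a Toeplitz form $\int_{\mathbb T}\langle F(z)x(z),y(z)\rangle$, with respect to normalized measure. Consequently the functional $\psi$ of a family at $u$ depends only on the sum of the functions $y(z)x(z)^*$ over its pairs.

Put $h(z)=\sum_iy_i(z)x_i^0(z)^*$. This is a trigonometric polynomial with values in $B(W_0,W_1)$, where $W_1\subseteq W$ is spanned by finitely many basis vectors. It satisfies

$$\int\operatorname{tr}|h|\le\sum_i\|x_i^0\|\|y_i\|.$$

By uniform approximation, choose a trigonometric polynomial $D$ with

$$|h|+\frac{\varepsilon}{2p}I\le D\le|h|+\frac\varepsilon pI.$$

Write $D=\Theta^*\Theta$ by the Fejér–Riesz theorem. For a large integer $M$ set

$$\tilde x_l=z^M\Theta^*w_l,\qquad \tilde y_l=z^Mh\Theta^{-1}w_l\qquad(0\le l<p).$$

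Then $\tilde x_l\in H^2(W_0)$, $\tilde y_l\in H^2(W_1)$, and $\sum_l\tilde y_l(z)\tilde x_l(z)^*=h(z)$. Moreover,

$$\sum_l\|\tilde x_l\|^2=\int\operatorname{tr}D\le\int\operatorname{tr}|h|+\varepsilon,\qquad
\sum_l\|\tilde y_l\|^2=\int\operatorname{tr}(hD^{-1}h^*)\le\int\operatorname{tr}|h|.$$

So the pairs $(\tilde x_l,\tilde y_l)$ give the same functional $\psi$ as the pairs $(x_i^0,y_i)$. Their cost is at most $\sum_i\|x_i^0\|\|y_i\|+\varepsilon$.

*Step 2: placing the pairs.* Let $T$ exceed the length of every path in the supports of the $x_i$ and $y_i$. Let $\mathcal G$ consist of the pairs

$$(S^{iT}x_i^1,\ S^{iT}y_i)\quad(1\le i\le t),\qquad
(V^lS^{(t+1)T}\tilde x_l,\ V^lS^{(t+1)T}\tilde y_l)\quad(0\le l<p).$$

Property 1 follows from Step 1 and the inequality $\|x_i^0\|+\|x_i^1\|\le\sqrt2\|x_i\|$. Property 3 holds because $W_0$ and $W_1$ involve finitely many paths and $V$ changes only the $a$-th degree coordinate.

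Each pair with $l\ge1$ is alone at its vertex. The other pairs are at $u$. Number them $1,\dots,t+1$, with the pair $l=0$ last. For $A\in\mathfrak L$, consider the inner product of $A$ applied to the first vector of pair $i$ with the second vector of pair $j$.

- If $i>j$, the former vector is supported on lengths at least $iTp$. The latter is supported on lengths less than $jTp+T\le iTp$. The inner product is zero.
- If $i<j$, the inner product equals $\langle Ax_i^1,S^Ty\rangle$ for some $y\in\mathcal H_u$. If it is nonzero, then $\lambda\mu=\nu\pi^T$ for some $\lambda,\nu$ and some $\mu$ in the support of $x_i^1$. Since $d(\mu)\le d(\pi^T)$, unique factorization makes $\mu$ a right factor of $\pi^T$. This contradicts $x_i^1\perp H^2(W_0)$.

Thus $\mathcal G$ is separated. So is $V^N\mathcal G$, because $\sigma$ permutes the orbit of $u$ and $V^N$ is an intertwining isometry on $\mathcal H_u$. ∎

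### 3.3. Separation in general

Call a finitely supported pair $(x,y)$ at $v$ *admissible* if there is a set $I$ of colours such that $v$ is $I$-deep and $x$ is supported on paths with degree in $\mathbb N^I$.

**Proposition 3.4.** *Every null family $\mathcal F$ of admissible pairs satisfies*

$$|\phi_{\mathcal F}(X)|\le(\gamma+\sqrt2)\beta(X)\|\mathcal F\|.$$

*Proof.* Choose a maximal set $I$ for each pair. Split $\mathcal F$ into the part $\mathcal F_0$ with $I=\varnothing$, the parts $\mathcal F_a$ with $I=\{a\}$, and the part $\mathcal F_*$ with $|I|\ge2$. Fix $\varepsilon>0$. For large $N$ we replace each part by a separated family.

*The part $\mathcal F_0$.* The first vector of a pair at $v$ is a multiple of $\delta_v$. Merge all pairs at $v$ into a single pair $(\delta_v,y)$. This preserves the functional and does not increase the cost. Call the result $\mathcal F_0^N$. By maximality of $I$, none of its vertices is $\{a\}$-deep for any $a$.

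*The parts $\mathcal F_a$.* Take $\mathcal G_a$ from Lemma 3.3 and put $\mathcal F_a^N=V^N\mathcal G_a$, using the map $V$ for colour $a$.

*The part $\mathcal F_*$.* List its pairs as $(x_i,y_i)$ at $v_i$, with colour sets $I_i$, and choose $a_i<b_i$ in $I_i$. Let $T$ exceed all lengths in the supports of these pairs. By Lemma 3.2(b), there is a path $\lambda_i$ with range $v_i$, an $I_i$-deep source, and degree

$$m_i=(\lfloor N/2\rfloor+iT)e_{a_i}+(\lceil N/2\rceil-iT)e_{b_i}.$$

Put $\mathcal F_*^N=((R_{\lambda_i}x_i,R_{\lambda_i}y_i))_i$. If $i\ne j$ and $N$ is large, some coordinate of $m_i-m_j$ is at least $T$. Operators in $\mathfrak L$ never decrease a degree coordinate, so $\mathcal F_*^N$ is separated.

Let $\mathcal F^N$ be the union of these families. It is separated for large $N$, for the following reasons.

- The pairs of $\mathcal F_0^N$ are at different vertices from all the other pairs.
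- On the support of a vector of $\mathcal F_a^N$, coordinate $a$ is at least $N$. On the supports in $\mathcal F_*^N$, and in $\mathcal F_b^N$ for colours $b\ne a$, it is at most $N/2+O(1)$.
- Given a colour $a$ and a vector of $\mathcal F_*^N$, some coordinate $b\ne a$ is at least $N/2-O(1)$ on its support. That coordinate is $O(1)$ on the supports in $\mathcal F_a^N$.

None of the replacements changes the functional on $\mathfrak L$, so $\mathcal F^N$ is null. By Lemma 3.1(b),

$$|\phi_{\mathcal F^N}(X)|\le\beta(X)(\sqrt2\|\mathcal F\|+k\varepsilon).$$

For large $N$, the first assertion of Lemma 2.2 compares $\mathcal F_*$ with $\mathcal F_*^N$, and $\mathcal F_a$ with $V^N\mathcal F_a$. It applies because the original vectors are finitely supported and the paths used have length $N$. Since $\psi_{\mathcal G_a}=\psi_{\mathcal F_a}$, we obtain

$$|\phi_{\mathcal F}(X)-\operatorname{LIM}_N\phi_{\mathcal F^N}(X)|\le\gamma\beta(X)\|\mathcal F\|.$$

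Add the two estimates and let $\varepsilon\to0$. ∎

**Proof of Theorem B.** By Lemma 2.1, a distance constant $C$ for diagonal operators gives $\kappa(\Lambda)\le C+2$.

(2) If $n=0$, every finitely supported pair is admissible, with $I=\{1,\dots,k\}$. Lemma 3.1(a) and Proposition 3.4 give $\kappa(\Lambda)\le2+\gamma+\sqrt2=3+2\sqrt2$.

(3) Here $\Lambda=\mathbb N^k$, so every operator is diagonal. The factor $\sqrt2$ in the cost can also be replaced by 1. Indeed, for $k\ge2$ every pair belongs to $\mathcal F_*$, and for $k=1$ we have $W=W_0$ and $x_i^1=0$ in Lemma 3.3. Hence $\kappa\le\gamma+1=2+\sqrt2$.

(1) Let $\mathcal F$ be a finitely supported null family, and let $(x,y)$ be one of its pairs. For $m\in\{0,\dots,n\}^k$, let $x^m$ be the part of $x$ supported on the paths $\mu$ with $\min(d(\mu)_a,n)=m_a$ for all $a$. Then

$$x=\sum_mx^m,\qquad Q_mx^m=x^m,\qquad \sum_m\|x^m\|\le(n+1)^{k/2}\|x\|.$$

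Replace $(x,y)$ by the pairs $(R_\lambda^*x^m,R_\lambda^*y)$, for all such $m$ and all $\lambda$ of degree $m$. Only finitely many are nonzero. By Lemma 3.2(a), each is admissible with $I=\{a:m_a=n\}$. By Cauchy–Schwarz, their total cost is at most $\sum_m\|x^m\|\|y\|$.

Doing this for every pair gives a family $\mathcal F'$ with $\|\mathcal F'\|\le(n+1)^{k/2}\|\mathcal F\|$. By Lemma 2.3,

$$|\phi_{\mathcal F}(Y)-\phi_{\mathcal F'}(Y)|\le(3+2\gamma)(n+1)^{k/2}\beta(Y)\|\mathcal F\|\qquad(Y\in B(\mathcal H)).$$

In particular, $\mathcal F'$ is null. Proposition 3.4 and Lemma 3.1(a) now give

$$\kappa(\Lambda)\le2+(3+3\gamma+\sqrt2)(n+1)^{k/2}\le14(n+1)^{k/2}.\qquad∎$$

## 4. A tree without a distance formula

This section is independent of Sections 2 and 3. We construct an operator with $m$ layers, each of which contributes 1 to a lower bound for its squared distance from $\mathfrak L$. Detecting these contributions uses matrices of large rank. A single pair of vectors supplies only matrices of small rank, because the tree has few vertices below each layer.

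### 4.1. A frame estimate

**Lemma 4.1.** *Let $E$ be a Hilbert space of finite dimension $q$, and let $b\ge2$ be an integer. There are a finite-dimensional Hilbert space $K$ and finitely many isometries $V_\alpha:E\to K$, $\alpha\in\Gamma$, such that $\sum_\alpha V_\alpha V_\alpha^*=bI$ and*

$$\Big\|\sum_\alpha V_\alpha c_\alpha V_\alpha^*\Big\|_2^2\le5\sum_\alpha\|c_\alpha\|_2^2$$

*whenever every $c_\alpha\in B(E)$ has rank at most $q/b$.*

*Proof.* Let $\Pi$ be the group of signed permutation matrices on $E$. The average of $gcg^*$ over $g\in\Pi$ is $(\operatorname{tr}c/q)I$. Put $\Omega=\{1,\dots,b\}\times\Pi^b$. Let $F$ and $F'$ be unitary matrices indexed by $\{1,\dots,b\}$ and $\Pi^b$ respectively, each with entries of constant modulus. Fourier matrices will do.

Define $U$ on $\ell^2(\Omega)\otimes E$ by the blocks

$$U_{(i,g),(i',g')}=F_{ii'}F'_{gg'}\,g_{i'},\qquad g=(g_1,\dots,g_b).$$

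It is unitary, being the product of $F\otimes I\otimes I$, the block diagonal unitary whose $(i,g)$ block is $g_i$, and $I\otimes F'\otimes I$.

Write $\Delta$ for the operation of taking the block diagonal part. If $c=\bigoplus c_{i,g}$, then the $(i,g)$ block of $\Delta(UcU^*)$ is

$$\frac1b\sum_{l=1}^bg_l\,\hat c_l\,g_l^*,$$

where $\hat c_l$ is the average of $c_{l,g'}$ over $g'$.

Suppose first that all blocks of $c$ have trace zero. For uniformly distributed $g$, the summands above are independent and have mean zero. The mean squared Hilbert–Schmidt norm of the block is therefore $b^{-2}\sum_l\|\hat c_l\|_2^2$. This is at most $b^{-1}$ times the mean of $\|c_{i,g}\|_2^2$. Hence $\|\Delta(UcU^*)\|_2\le b^{-1/2}\|c\|_2$.

Suppose instead that all blocks of $c$ have rank at most $q/b$. Then $|\operatorname{tr}c_{i,g}|^2/q\le\|c_{i,g}\|_2^2/b$, so the blockwise scalar part of $c$ has Hilbert–Schmidt norm at most $b^{-1/2}\|c\|_2$. Splitting $c$ into its blockwise scalar and traceless parts gives

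$$\|\Delta(UcU^*)\|_2\le2b^{-1/2}\|c\|_2.\tag{1}$$

Now let $K=\ell^2(\Omega^b)\otimes E$. For $1\le w\le b$, let $U_w$ act as $U$ on the $w$-th coordinate and on $E$. Put $\Gamma=\{1,\dots,b\}\times\Omega^b$ and $V_{w,\omega}e=U_w(\delta_\omega\otimes e)$. For each $w$ we have $\sum_\omega V_{w,\omega}V_{w,\omega}^*=I$, which gives the first assertion.

Let $c^w=\bigoplus_\omega c_{w,\omega}$ and $C_w=U_wc^wU_w^*$. Applying (1) with the other coordinates fixed gives $\|\Delta C_w\|_2\le2b^{-1/2}\|c^w\|_2$. The operator $C_w-\Delta C_w$ has nonzero blocks only at pairs $(\omega,\omega')$ that differ exactly in coordinate $w$. These operators are thus orthogonal to each other and to all block diagonal operators. Consequently

$$\Big\|\sum_wC_w\Big\|_2^2=\Big\|\sum_w\Delta C_w\Big\|_2^2+\sum_w\|C_w-\Delta C_w\|_2^2\le(4+1)\sum_w\|c^w\|_2^2.\qquad∎$$

We also need the Naimark complement of this frame. Let $\iota_\alpha$ be the coordinate embeddings of $E$ into $\mathcal E=\bigoplus_{\alpha\in\Gamma}E$, and let $V=\sum_\alpha V_\alpha\iota_\alpha^*$. Then $P=b^{-1}V^*V$ is a projection with diagonal blocks $b^{-1}I$. Put

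$$E^+=\ker V,\qquad \rho=\frac b{b-1},\qquad J_\alpha=\rho^{1/2}(I-P)\iota_\alpha:E\to E^+.$$

Each $J_\alpha$ is an isometry, and

$$\sum_\alpha J_\alpha J_\alpha^*=\rho I_{E^+},\qquad \sum_\alpha J_\alpha V_\alpha^*=0,\qquad
\dim K=\frac{|\Gamma|q}b,\qquad \dim E^+=\frac{|\Gamma|q}\rho.\tag{2}$$

**Lemma 4.2.** *Let $u$ range over a finite set $\mathcal U$ with labels $\alpha(u)\in\Gamma$, each label being used at most $q/b$ times. Let $x_u\in K$ and $y_u\in E$ satisfy $\sum\|x_u\|^2\le s^2$ and $\sum\|y_u\|^2\le t^2$, where $s,t\ge0$. Then*

$$\Big|\sum_u\langle V_{\alpha(u)}y_u,x_u\rangle\Big|^2\le\sqrt5\,st\Big(\Big\|\sum_uJ_{\alpha(u)}y_ux_u^*\Big\|_1+b^{-1/2}st\Big).$$

*Proof.* Define operators on $\ell^2(\mathcal U)$ by $\mathbf x\delta_u=x_u$ and $\mathbf y\delta_u=\iota_{\alpha(u)}y_u$. Put $g=\mathbf y\mathbf x^*:K\to\mathcal E$. The sum on the left is $\operatorname{tr}(Vg)$.

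The operator $c=(\mathbf y\mathbf y^*)^{1/2}$ is block diagonal, its blocks have rank at most $q/b$, and $\|c\|_2\le t$. Polar decomposition of $\mathbf y$ gives $g=cZ$ with $\|Z\|_2\le s$. By Hölder's inequality and Lemma 4.1,

$$|\operatorname{tr}(Vg)|^2\le\|Vc^{1/2}\|_4^2\,\|c^{1/2}Z\|_{4/3}^2
=\|VcV^*\|_2\,\|Z^*g\|_{2/3}\le\sqrt5\,t\,s\,\|g\|_1.$$

Finally, $(I-P)g=\rho^{-1/2}\sum_uJ_{\alpha(u)}y_ux_u^*$. Also $\|Pc\|_2^2=\operatorname{tr}(Pc^2)=\|c\|_2^2/b$, so $\|Pg\|_1\le b^{-1/2}st$. The triangle inequality for $\|g\|_1$ completes the proof. ∎

### 4.2. The tree

Fix $m\ge1$, and put $b_j=4^{m+1-j}$ for $1\le j\le m+1$. Let $E_0$ have dimension $b_1$. For $j=1,\dots,m$, apply the construction above to $(E_{j-1},b_j)$. This produces a set $\Gamma_j$, spaces $K_j$ and $E_j=E_{j-1}^+$, a number $\rho_j\le4/3$, and isometries

$$V_\alpha:E_{j-1}\to K_j,\qquad J_\alpha:E_{j-1}\to E_j\qquad(\alpha\in\Gamma_j).$$

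Write $q_j=\dim E_j$.

We define rooted trees $T_0,\dots,T_m$, with all edges directed towards the root. The tree $T_0$ is a single vertex. To form $T_j$, begin with a directed line of $|\Gamma_j|+\dim K_j$ vertices, called the *spine*. Its last vertex is the root.

- The first $|\Gamma_j|$ spine vertices are labelled by $\Gamma_j$. Each receives an edge from the root of its own copy of $T_{j-1}$.
- The remaining spine vertices form the *stem*. They are labelled by an orthonormal basis of $K_j$.

These trees satisfy

$$|T_j|\le q_j/b_{j+1},\tag{3}$$

where $|T_j|$ is the number of vertices. This is clear for $j=0$. Inductively, (2) gives

$$|T_j|=|\Gamma_j|(|T_{j-1}|+1)+\dim K_j\le\frac{3|\Gamma_j|q_{j-1}}{b_j}=\frac{3\rho_jq_j}{b_j}\le\frac{q_j}{b_{j+1}}.$$

Let $G_m$ consist of $T_m$ followed, from its root, by a directed line of $q_m$ new vertices. Call this line the *crown*, and label it by an orthonormal basis of $E_m$.

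To form $G$, take disjoint copies of all the $G_m$ and a ray $o_1\to o_2\to\cdots$. Add an edge from the last vertex of $G_m$ to $o_m$. Then $G$ is a tree in which each vertex emits one edge and receives at most two.

Everything below holds both for $\mathfrak L=\mathfrak L_G$ and for $\mathfrak L=\mathfrak L_{G_m}$. We write $(p,u)$ for the unique path from $u$ to $p$, when it exists.

### 4.3. The operator

A *block of level $j$* is one of the copies of $T_j$ used in constructing $T_m$. Blocks of level 0 are *leaves*. A block $\tau$ of level $j\ge1$ is the disjoint union of its spine and of blocks $\tau\alpha$ of level $j-1$, for $\alpha\in\Gamma_j$. Define isometries $J_\tau:E_j\to E_m$ recursively by

$$J_{T_m}=I,\qquad J_{\tau\alpha}=J_\tau J_\alpha.$$

For $u\in T_m$, let $C_u:E_m\to\mathcal H$ be the isometry that sends the label of a crown vertex $t$ to $\delta_{(t,u)}$.

For a block $\tau$ of level $j\ge1$ and $u\in\tau$, define $D_{\tau,u}:\mathcal H\to K_j$ as follows. It sends $\delta_{(p,u)}$ to the label of $p$ whenever $p$ is in the stem of $\tau$ and this path exists. It sends all other basis vectors to zero. The maps $D_{\tau,u}$ are partial isometries with mutually orthogonal initial spaces. If $u$ is outside the spine of $\tau$, then $D_{\tau,u}^*$ is an isometry.

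Set

$$X=\sum_\tau\ \sum_\alpha\ \sum_{u\in\tau\alpha}C_u\,J_{\tau\alpha}V_\alpha^*\,D_{\tau,u},$$

where $\tau$ runs over the blocks of positive level.

**Lemma 4.3.** $\operatorname{dist}(X,\mathfrak L)\ge\sqrt m$.

*Proof.* Let $A\in\mathfrak L$. The operator $a_\tau=C_\ell^*AD_{\tau,\ell}^*$ does not depend on the leaf $\ell\in\tau$, since this is true when $A=L_\lambda$.

For a fixed leaf $\ell$ there are exactly $m$ pairs $(\tau,\alpha)$ with $\ell\in\tau\alpha$. The corresponding isometries $D_{\tau,\ell}^*$ have orthogonal ranges. Hence

$$\sum_{(\tau,\alpha):\,\ell\in\tau\alpha}\|J_\ell^*(J_{\tau\alpha}V_\alpha^*-a_\tau)\|_2^2\le\|J_\ell^*C_\ell^*(X-A)\|_2^2\le q_0\|X-A\|^2.\tag{4}$$

Sum (4) over all leaves and expand the squares on the left. If $\tau$ has level $j$, iterating the first identity in (2) gives

$$\sum_{\ell\in\tau\alpha}J_\ell J_\ell^*=\rho_1\cdots\rho_{j-1}J_{\tau\alpha}J_{\tau\alpha}^*,$$

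where the sum is over leaves. The cross terms belonging to $\tau$ therefore add up to

$$-2\rho_1\cdots\rho_{j-1}\operatorname{Re}\operatorname{tr}\Big(a_\tau^*J_\tau\sum_\alpha J_\alpha V_\alpha^*\Big)=0,$$

by the second identity in (2).

For $\ell\in\tau\alpha$, the map $V_\alpha J_{\tau\alpha}^*J_\ell$ is an isometry on $E_0$. Thus $\|J_\ell^*J_{\tau\alpha}V_\alpha^*\|_2^2=q_0$. The average over leaves of the left side of (4) is consequently at least $mq_0$, and so $\|X-A\|^2\ge m$. ∎

**Lemma 4.4.** $\beta(X)^2\le\sqrt5(\sqrt m+1)$.

*Proof.* Let $x,y$ be unit vectors with $y\perp\mathfrak Lx$. Put $\eta_u=C_u^*y$, so that $\sum_u\|\eta_u\|^2\le1$. Define

$$M_\tau=\sum_{u\in\tau}\|J_\tau^*\eta_u\|^2,\qquad M_j=\sum_{\tau\text{ of level }j}M_\tau.$$

Blocks of one level are disjoint, so $0\le M_j\le1$. For blocks of positive level put $s_\tau^2=\sum_{u\in\tau}\|D_{\tau,u}x\|^2$. Orthogonality of the initial spaces gives $\sum_\tau s_\tau^2\le1$, where the sum is over all positive levels together.

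Fix a block $\tau$ of level $j\ge1$, and write $x_u=D_{\tau,u}x$. Every path that ends in the stem of $\tau$ starts in $\tau$. So for every matrix $a=(a_{tp}):K_j\to E_m$,

$$\sum_{u\in\tau}C_uaD_{\tau,u}=\sum_{t,p}a_{tp}L_{(t,p)}\in\mathfrak L,$$

where $t$ runs over the crown and $p$ over the stem of $\tau$. Since $y\perp\mathfrak Lx$ and $a$ is arbitrary,

$$\sum_{u\in\tau}\eta_ux_u^*=0.\tag{5}$$

For $u\in\tau\alpha$ put

$$y_u=J_{\tau\alpha}^*\eta_u,\qquad r_u=J_\tau^*\eta_u-J_\alpha y_u=(I-J_\alpha J_\alpha^*)J_\tau^*\eta_u.$$

For $u$ in the spine of $\tau$ put $r_u=J_\tau^*\eta_u$. By Pythagoras,

$$w_\tau:=\sum_{u\in\tau}\|r_u\|^2=M_\tau-\sum_\alpha M_{\tau\alpha}.\tag{6}$$

In particular, $\sum_u\|y_u\|^2=\sum_\alpha M_{\tau\alpha}\le M_\tau$. Applying $J_\tau^*$ to (5) gives

$$\Big\|\sum_\alpha\sum_{u\in\tau\alpha}J_\alpha y_ux_u^*\Big\|_1=\Big\|\sum_{u\in\tau}r_ux_u^*\Big\|_1\le s_\tau\sqrt{w_\tau}.$$

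The contribution of $\tau$ to $\langle Xx,y\rangle$ is

$$\theta_\tau=\sum_\alpha\sum_{u\in\tau\alpha}\langle x_u,V_\alpha y_u\rangle.$$

By (3), each $\tau\alpha$ has at most $q_{j-1}/b_j$ vertices. Lemma 4.2 therefore applies and yields

$$|\theta_\tau|^2\le\sqrt5\,s_\tau^2\big(\sqrt{M_\tau w_\tau}+b_j^{-1/2}M_\tau\big).$$

By (6), the numbers $w_\tau$ at level $j$ sum to $M_j-M_{j-1}$. These differences are nonnegative, and their sum over $j$ is at most 1. Also $\sum_{j=1}^m b_j^{-1/2}<1$. Apply Cauchy–Schwarz first over all blocks, then within each level, and finally over the levels. This gives

$$|\langle Xx,y\rangle|^2=\Big|\sum_\tau\theta_\tau\Big|^2\le\sqrt5\sum_{j=1}^m\Big(\sqrt{M_j-M_{j-1}}+b_j^{-1/2}\Big)\le\sqrt5(\sqrt m+1).\qquad∎$$

**Proof of Theorem C.** Lemmas 4.3 and 4.4 give $\operatorname{dist}(X,\mathfrak L)\ge m^{1/2}$ and $\beta(X)\le3m^{1/4}$. Hence both $\kappa(G_m)$ and $\kappa(G)$ are at least $m^{1/4}/3$. Since $m$ is arbitrary, $\kappa(G)=\infty$. ∎

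**Remark 4.5.** There are counterexamples in every rank $k\ge2$ in which all colours occur. Let $\Lambda'$ be the product of $k-1$ copies of the graph $\bullet\to\bullet$, and let $o$ be its vertex that receives no edges. Put $\Lambda=G\times\Lambda'$ and $Q=\sum_vL_{(v,o)}$.

The corner $Q\mathfrak L_\Lambda Q$, acting on $Q\mathcal H$, is $\mathfrak L_G$. For $X=QXQ$, the distance to $\mathfrak L_\Lambda$ equals the distance to this corner. Moreover, $y\perp\mathfrak L_\Lambda x$ implies $Qy\perp Q\mathfrak L_\Lambda Qx$. The estimates of Lemmas 4.3 and 4.4 therefore persist, and $\kappa(\Lambda)=\infty$.
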